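\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Hyp}[Theorem]{Hypothesis}
\newtheorem{Notat}{Notation}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}

\begin{document}

\title[Dimension of invariant sets without damping]
{Dimension of invariant sets of undamped wave and Schr\"odinger equations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35L71, 35Q55, 35B41, 37L30}
\keywords{Klein--Gordon equation, Schr\"odinger equation, invariant set, dimension, Fredholm determinant}

\begin{abstract}
We prove that every uniformly exponentially localized invariant set of
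\[
u_{tt}+mu-\Delta u=f(x,u)\qquad\text{or}\qquad -iu_t-\Delta u=f(x,u),\qquad x\in\R^d,
\]
has finite Hausdorff and fractal dimension. The equations contain no damping. The space dimension, the number of components, the growth of $f$ and the size of the solutions are arbitrary, and no symmetry, Hamiltonian structure, genericity or spectral condition is required. It follows that an exponentially localized almost periodic solution has only finitely many rationally independent frequencies. An example shows that compactness of the invariant set is not enough.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the undamped wave equation
\begin{equation}\tag{W}
u_{tt}+mu-\Delta u=f(x,u),\qquad (t,x)\in\R\times\R^d,
\end{equation}
with $m>0$, together with the Schr\"odinger equation
\begin{equation}\tag{S}
-iu_t-\Delta u=f(x,u),\qquad (t,x)\in\R\times\R^d.
\end{equation}
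The unknown may be a vector. The derivative $\partial_uf$ is locally H\"older continuous in $u$, and $\partial_uf(x,0)$ is zero or decays exponentially. All the powers $\pm|u|^{r-1}u$, $r>1$, are admissible. We ask how many degrees of freedom are carried by the solutions which stay localized for all times.

For damped wave equations this is a classical question. In bounded domains the global attractor has finite dimension \cite{GT,Tem}. In unbounded domains of $\R^3$, Prizzi \cite{P} proved that every compact invariant set has finite dimension, even if $f$ is not dissipative. The damping term $\alpha u_t$ is essential in these results: it contracts all but finitely many directions, so that volumes of high dimension shrink. The bounds blow up as $\alpha\to0$. For systems in bounded domains the dimension itself can grow like $\alpha^{-d}$, as shown by Ilyin, Kostianko and Zelik \cite{IKZ}.

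In the whole space, radiation is expected to do the work of damping. According to the soliton resolution conjecture, the localized solutions of a generic equation should be solitary waves, and these come in families with finitely many parameters; see Soffer \cite{So} and Komech \cite{Ko}. Tao \cite{T1,T2} constructed compact attractors, modulo radiation, for Schr\"odinger equations in high dimension. Localized solutions have been classified in special situations, for instance when the nonlinearity acts at one point \cite{KK} or when the time spectrum is compact \cite{Co}. In general there are other localized solutions, such as the sine--Gordon breathers and the bound states of several solitons of the cubic Schr\"odinger equation on the line. We are not aware of any earlier general bound on the dimension of the set that they form.

We prove such a bound for exponentially localized solutions. Let $U=(u,u_t)$ for (W) and $U=u$ for (S). Given $A,\kappa>0$, let $\mathcal I$ be the set of the initial data of \emph{all} the solutions such that
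\begin{equation}\label{loc}
|U(t,x)|\le Ae^{-\kappa|x|}\qquad\text{for all $t\in\R$ and a.e. $x\in\R^d$}.
\end{equation}
Our main result, Theorem \ref{main}, says that $\mathcal I$ is compact and has finite fractal dimension, in $H^1\times L^2$ for (W) and in $L^2$ for (S). The bound is polynomial in the size of $\partial_uf$. Nothing else is assumed about the dependence of the solutions on time. Exponential decay is the usual behavior of solitons and breathers; for time periodic solutions see Pyke and Sigal \cite{PS}. Here, however, it is a hypothesis, and we do not claim that it holds on the attractors of \cite{T1,T2}. Some condition of this kind is needed: in Section \ref{last} we exhibit a compact invariant set of infinite dimension for a polynomial $f$ independent of $x$.

Volume contraction is not available, since the free flow is unitary. We use a different property of the linearized equation $Pw=V(t,x)w$, where $P$ is the operator on the left side of (W) or (S). If $w$ is a solution, then $e^{izt}w$ solves the equation with the frequency shifted by $z$. On exponentially decaying functions the shifted free operator has a left inverse which is holomorphic in a fixed disc around $z=0$, although the resolvent has branch points at the thresholds. This left inverse can be chosen to be causal at one point of the disc. From $n$ independent localized solutions on $[-L,L]$ we then build a Fredholm determinant with $cnL$ zeros, whose value at that point is known. Jensen's formula bounds $n$ independently of $L$. The argument tolerates errors which are exponentially small in $L$. With $L$ of order $\log(1/\eps)$, it therefore applies to nonlinear solutions at distance $\eps$ from each other.

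Counting with determinants and Jensen's formula is a standard method for resonances \cite{Me,DZ} and for eigenvalues of complex potentials \cite{FLS}. Treating time as a further variable, with $z$ as spectral parameter, goes back to Howland \cite{Ho}. The covering in Lemma \ref{bowen} follows the compactness arguments of the dissipative theory \cite{MP,MPr}. The new ingredients are Propositions \ref{green} and \ref{linear}.

Section 2 contains the hypotheses and some estimates for differences of solutions. The left inverses are constructed in Section 3 and applied to the linearized equation in Section 4. The dimension is estimated in Section 5, and Section 6 gives consequences and examples.

\section{Notation, hypotheses and preliminaries}

Fix $d,N\ge1$. We treat two cases at the same time.
\begin{itemize}
\item[(W)] $P=\partial_t^2-\Delta+m$, where $m=\mathrm{diag}(m_1,\dots,m_N)$ and $m_l>0$. Here $u\in\R^N$, $U=(u,u_t)$, and $Z=H^1\times L^2$ with $\|(u,v)\|_Z^2=\int(|\nabla u|^2+|m^{1/2}u|^2+|v|^2)\,dx$.
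\item[(S)] $P=-i\partial_t-\Delta$. Here $u\in\C^N$, $U=u$ and $Z=L^2$.
\end{itemize}
The states $W$, $\tilde U$ are associated with $w$, $\tilde u$ in the same way. A solution is always a mild solution, with $U$ continuous in $Z$. The free group is unitary, so
\begin{equation}\label{duh}
\|W(t)\|_Z\le\|W(t_0)\|_Z+\Big|\int_{t_0}^t\|Pw(t')\|_{L^2}\,dt'\Big|.
\end{equation}

\begin{Hyp}\label{hyp}
There are $\kappa>0$ and $0<\theta\le\min\{1,4/d\}$ such that:
\begin{enumerate}
\item $f$ is measurable in $x$, of class $C^1$ in $u$ in the real sense, and $f(\cdot,0)\in L^2$;
\item $e^{\kappa|x|}|\partial_uf(x,0)|$ is bounded;
\item $\partial_uf(x,\cdot)$ is $\theta$-H\"older continuous on bounded sets, uniformly in $x$.
\end{enumerate}
\end{Hyp}

The hypothesis remains true if $\kappa$ or $\theta$ is decreased. So we lose nothing by using the same $\kappa$ here and in (\ref{loc}).

\begin{Def}\label{defI}
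Given $A>0$, let $\mathcal S$ be the set of the solutions of $Pu=f(x,u)$ which are defined on $\R$ and satisfy (\ref{loc}). We put
\[
\mathcal I:=\{U(0)\mid u\in\mathcal S\},\qquad
B:=\sup\{e^{\theta\kappa|x|}|\partial_uf(x,u)|\mid |u|\le Ae^{-\kappa|x|}\}.
\]
\end{Def}

Thus $\mathcal I$ is the largest invariant set whose elements are bounded by $Ae^{-\kappa|x|}$. By Hypothesis \ref{hyp}, $B$ is finite.

\begin{Notat}
We set
\[
\sigma:=\theta/800,\qquad\gamma:=\sigma\kappa/2,\qquad\rho(x):=e^{-\gamma|x|},
\]
and $\Sigma_L:=\,]-L,L[\,\times\R^d$, $Y:=L^2(\Sigma_1)$. The positive constants $c$, $C$ depend only on $d,N,m,\kappa,\theta$. The constants $C_*\ge1$ may also depend on $f$ and $A$. For operators, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|$ is the operator norm.
\end{Notat}

Let $u,\tilde u\in\mathcal S$, $w=u-\tilde u$ and $V:=\partial_uf(x,\tilde u)$. Since $2\gamma\le\theta\kappa$,
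\begin{gather}
|Pw|\le B\rho^2|w|,\label{lip}\\
Pw=Vw+h,\qquad |V|\le B\rho^2,\qquad|h|\le C_*|w|^{1+\theta}.\label{taylor}
\end{gather}
In particular $\|Pw(t)\|_{L^2}\le B_1\|W(t)\|_Z$, where $B_1:=C(1+B)$ with $C\ge1$. Gronwall's inequality gives
\begin{equation}\label{gron}
\|W(t)\|_Z\le e^{B_1|t-t_0|}\|W(t_0)\|_Z .
\end{equation}

The next lemma says that the weight $\rho$ can be inserted or removed at the price of a small change in the exponents.

\begin{Lemma}\label{weights}
Let $w$ and $h$ be as above. Then
\begin{equation}\label{obs}
\|W(0)\|_Z\le C_*\|\rho W\|_Y^{1/(1+\sigma)}.
\end{equation}
If $L\ge1$ and $\|W(t)\|_Z\le r$ for $|t|\le L$, then
\begin{equation}\label{wbound}
\|\rho^{-1}W\|_{L^2(\Sigma_L)}\le C_*L^{1/2}r^{1-\sigma},\qquad
\|\rho^{-1}h\|_{L^2(\Sigma_L)}\le C_*L^{1/2}r^{1+\theta/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\rho^{-1/\sigma}=e^{\kappa|x|/2}$, we have $\|\rho^{-1/\sigma}W(t)\|_{L^2}\le C_*$. H\"older's inequality gives the first estimate in (\ref{wbound}), and also $\|W\|_Y\le C_*\|\rho W\|_Y^{1/(1+\sigma)}$.

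For (\ref{obs}) it remains to check that $\|W(0)\|_Z\le C_*\|W\|_Y$. In case (S) this follows from (\ref{gron}). In case (W), multiply $Pw$ by $\psi(t)w$, where $\psi\ge0$ is a fixed bump function on $]-1,1[$. Integration by parts and (\ref{lip}) give $\int\psi\|\nabla w\|_{L^2}^2dt\le C_*\|W\|_Y^2$, and (\ref{gron}) applies again.

By (\ref{loc}) we have $\rho^{-1}|w|^{\theta/2}\le C_*$, hence $\rho^{-1}|h|\le C_*|w|^{1+\theta/2}$. On each unit time interval in $[-L,L]$, the norm of $w$ in $L^{2+\theta}_{t,x}$ is at most $C_*r$. Since $\theta\le4/d$, this follows from the Sobolev inequality in case (W), and from the Strichartz inequality \cite{Caz} and (\ref{lip}) in case (S). Summing the squares of the resulting bounds for $\rho^{-1}h$, we get the last estimate.
\end{proof}

\begin{Lemma}\label{entropy}
Let $\mathcal B$ be the set of the solutions of $Pw=g$ on $[-1,1]$, where $\|W(0)\|_Z\le1$ and $\|g\|_{L^2(\Sigma_1)}\le1$. For $0<\zeta<1$, the set $\{\rho w\mid w\in\mathcal B\}$ is the union of at most $\exp(C\zeta^{-6(d+1)})$ sets of diameter at most $\zeta$ in $L^2(\Sigma_1)$.
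\end{Lemma}

\begin{proof}
The set $\mathcal B$ is bounded in $L^2(\Sigma_1)$. It is also bounded in $H^{1/5}(]-1,1[\times Q)$, uniformly over the unit cubes $Q$. In case (W) this follows from (\ref{duh}). In case (S), local smoothing \cite{CS} bounds $w$ in $L^2_tH^{1/2}_{\rm loc}$, the equation bounds it in $H^1_tH^{-2}$, and we interpolate.

The unit ball of $H^{1/5}(]-1,1[\times Q)$ is covered by $\exp(C\zeta_1^{-5(d+1)})$ balls of radius $\zeta_1$ in $L^2$ \cite[Sect. 3.3]{ET}. Outside $j\le C\log^d(2/\zeta)$ cubes, the norm of $\rho w$ is at most $\zeta/4$. It suffices to take $\zeta_1=c\zeta j^{-1/2}$ on each of these cubes.
\end{proof}

From now on linear equations are considered over $\C$. In case (W) we complexify. In case (S) we replace $w$ by $2^{-1/2}(w,\bar w)$; this preserves norms and turns the real linear map $V$ into a complex matrix. In both cases $P$ becomes diagonal, with entries
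\begin{equation}\label{symbols}
-\Delta-E(i\partial_t),\qquad E(\tau)=\tau^2-m_l\ \text{ in (W)},\qquad E(\tau)=\pm\tau\ \text{ in (S)}.
\end{equation}
For $z\in\C$ we set $P(z):=e^{izt}Pe^{-izt}$. Its entries are $-\Delta-E(i\partial_t+z)$.

\section{A holomorphic family of Green operators}

For $|\mathrm{Im}\,k|<\gamma$ define $\Gamma(k)\colon L^2(\R^d)\to L^2(S^{d-1})$ and $J(k)$ by
\[
\Gamma(k)g(\omega):=(2\pi)^{-d/2}\int e^{-ik\omega\cdot x}\rho(x)g(x)\,dx,\qquad J(k):=\Gamma(\bar k)^*\Gamma(k).
\]
The family $J(k)$ is holomorphic, and the change $\omega\mapsto-\omega$ shows that it is even. For a bounded function $\phi$, polar coordinates give, in the weak sense,
\begin{equation}\label{polar}
\rho\,\phi(\sqrt{-\Delta})\,\rho=\int_0^\infty\phi(s)J(s)s^{d-1}ds .
\end{equation}
We fix
\[
\delta:=\min\{1,\gamma/(40d)\},\qquad p:=16d,\qquad\nu:=(d-1)/p<1/16 .
\]

\begin{Lemma}\label{trace}
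For $|\mathrm{Im}\,k|\le10\delta$,
\[
\|J(k)\|\le C(1+|k|)^{1-d},\qquad\|J(k)\|_p\le C(1+|k|)^{1-d+\nu}.
\]
\end{Lemma}

\begin{proof}
For real $a$ we have the classical trace estimate
\[
\|\hat y(a\,\cdot)\|_{L^2(S^{d-1})}\le C(1+|a|)^{(1-d)/2}\|(1+|x|)^dy\|_{L^2}.
\]
(For $|a|\le1$ use the $L^1$ norm of $y$. For $|a|\ge1$ cover the sphere of radius $|a|$ by $2d$ graphs of bounded slope, and use $H^1(\R)\subset L^\infty(\R)$ in the transversal variable.) Now expand
\[
\Gamma(a+ib)g(\omega)=\sum_\alpha\frac{b^{|\alpha|}\omega^\alpha}{\alpha!}\,\widehat{x^\alpha\rho g}(a\omega).
\]
We have $(1+|x|)^d|x|^j\rho\le Cj!(2/\gamma)^j$ and $\sum_{|\alpha|=j}1/\alpha!=d^j/j!$. Since $2d|b|/\gamma\le1/2$, we obtain $\|\Gamma(a+ib)\|\le C(1+|a|)^{(1-d)/2}$, and the first bound follows. The Hilbert--Schmidt norm of $\Gamma(k)$ is bounded, so $\|J(k)\|_1\le C$. The second bound follows from $\|J\|_p\le\|J\|^{1-1/p}\|J\|_1^{1/p}$.
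\end{proof}

\begin{Prop}\label{green}
There are constants $\eta\in\,]0,1]$ and $C_0>0$, depending only on $d,N,m,\kappa,\theta$, and operators $K(z)$ on $L^2(\R^{1+d})$, $|z|<6\eta$, with the following properties.
\begin{enumerate}
\item $K(z)$ is holomorphic and $\|K(z)\|\le C$. In case {\rm(W)} the same is true of $\partial_tK(z)$.
\item $\|\mathbf 1_{\Sigma_L}K(z)\|_p^p\le C_0L$ for every $L>0$.
\item If $\rho^{-1}y\in L^2$ and $g:=\rho^{-1}P(z)y\in L^2$, then $K(z)g=\rho y$.
\item $K(i\eta)g(t)=\int_{-\infty}^te^{-\eta(t-t')}\rho\,G(t-t')\rho\,g(t')\,dt'$, where the operators $G(t)$ are uniformly bounded on $L^2(\R^d)$.
\end{enumerate}
\end{Prop}

\begin{proof}
It is enough to treat one entry of (\ref{symbols}). We define $K(z)$ as a Fourier multiplier in $t$, which acts on $e^{-i\tau t}g(x)$ through an operator $K_\tau(z)$ on $L^2(\R^d)$. For $\tau\in\R$ write
\[
E_*:=E(\tau),\quad E_z:=E(\tau+z),\quad\lambda:=1+|E_*|^{1/2}.
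\]
Note that $\lambda$ is comparable to $1+|\tau|$ in case (W) and to $1+|\tau|^{1/2}$ in case (S). So we can choose $\eta$ such that
\begin{equation}\label{eta}
|E_z-E_*|\le\tfrac14\delta^2(1+|E_*|)^{1/2},\qquad\tau\in\R,\quad|z|<6\eta.
\end{equation}
We shall construct $K_\tau(z)$, measurable in $\tau$ and holomorphic in $z$, with
\begin{equation}\label{symb}
\|K_\tau(z)\|_p\le C\lambda^{-1/4},\qquad\text{and}\qquad\|K_\tau(z)\|\le C\lambda^{-1}\ \text{ in case (W)}.
\end{equation}

\emph{Step 1: $E_*\le-\delta^2$.} Put $K_\tau(z):=\rho(-\Delta-E_z)^{-1}\rho$. By (\ref{eta}), $|s^2-E_z|\ge(s^2+|E_*|)/2$ for real $s$. Thus the operator norm is at most $C\lambda^{-2}$. By (\ref{polar}) and Lemma \ref{trace}, the Schatten norm is at most $C\lambda^{\nu-1}$.

\emph{Step 2: $E_*>-\delta^2$.} Let $a:=\max\{E_*,0\}^{1/2}$, and write $E_z=k^2$ with $\mathrm{Re}\,k\ge0$. Since $|k+a|\ge\max\{|k-a|,a\}$, it follows from (\ref{eta}) that $|k-a|\le2\delta$. Put $I:=\{s\ge0\mid|s-a|\le3\delta\}$ and
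\begin{multline}\label{Ktau}
K_\tau(z):=\int_{[0,\infty[\,\setminus I}\frac{J(s)}{s^2-k^2}\,s^{d-1}ds
+\int_I\frac{J(s)-J(k)}{s^2-k^2}\,s^{d-1}ds\\
+J(k)\int_I\frac{s^{d-1}}{s^2-E_{i\eta}}\,ds .
\end{multline}
This is the spectral formula for the resolvent, except that in the only singular scalar integral $z$ is frozen at $i\eta$. As $J$ is even, the singularities of the second integrand at $k=\pm s$ are removable, and all three terms are holomorphic in $k^2$, hence in $z$.

For $s\notin I$ we have $|s^2-k^2|\ge|s^2-a^2|/9\ge c\lambda$. By (\ref{polar}), the first term has operator norm at most $C\lambda^{-1}$. Its Schatten norm is at most
\[
C\int_{[0,\infty[\,\setminus I}\frac{(1+s)^\nu}{|s^2-a^2|}\,ds\le C\lambda^{\nu-1}\log(1+\lambda).
\]

For the second term we apply the maximum principle in $k$. We use the disc $|k-a|\le4\delta$ if $a\ge6\delta$, and the disc $|k|\le10\delta$ otherwise. On the boundary of the disc, $|s^2-k^2|\ge c\lambda$ for all $s\in I$. By Lemma \ref{trace}, the two norms of this term are at most $C\lambda^{-1}$ and $C\lambda^{\nu-1}$.

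The two norms of the third term are at most $C\Theta$ and $C\lambda^\nu\Theta$, where $\Theta:=\int_I|s^2-E_{i\eta}|^{-1}ds$. In case (W), with $\omega=(s^2+m_l)^{1/2}$,
\[
|s^2-E_{i\eta}|=|\omega-\tau-i\eta|\,|\omega+\tau+i\eta|\ge\eta\max\{|\tau|,\eta\},
\]
so $\Theta\le C\lambda^{-1}$. In case (S), $|s^2-E_{i\eta}|\ge\max\{\eta,(\eta a|s-a|)^{1/2}\}$, so $\Theta\le C\lambda^{-1/2}$. This proves (\ref{symb}).

\emph{Step 3: the four properties.} Property (1) follows from (\ref{symb}). For (2) we use the Kato--Seiler--Simon inequality
\[
\|\mathbf 1_{\Sigma_L}K(z)\|_p^p\le\frac L\pi\int_\R\|K_\tau(z)\|_p^p\,d\tau .
\]
As for scalar symbols \cite[Th. 4.1]{Si}, it follows by interpolation between the Hilbert--Schmidt norm, where it is an identity, and the operator norm. The integral is bounded, by (\ref{symb}) and $p\ge16$.

Let $y$ and $g$ be as in (3). For a.e. $\tau$, their Fourier transforms in $t$ satisfy $(-\Delta-E_z)y_\tau=\rho g_\tau$. Therefore
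\[
J(s)g_\tau=(s^2-E_z)J(s)\rho^{-1}y_\tau
\]
for real $s$, and by analytic continuation for $|\mathrm{Im}\,s|<\gamma$. In the situation of Step 2 this gives $J(k)g_\tau=0$. So, in both situations,
\[
K_\tau(z)g_\tau=\int_0^\infty J(s)\rho^{-1}y_\tau\,s^{d-1}ds=\rho y_\tau .
\]

Finally, at $z=i\eta$ the terms of (\ref{Ktau}) containing $J(k)$ cancel. Hence $K_\tau(i\eta)=\rho(-\Delta-E(\tau+i\eta))^{-1}\rho$ for every $\tau$. This is (4), with $G(t)=(m_l-\Delta)^{-1/2}\sin(t(m_l-\Delta)^{1/2})$ in case (W) and $G(t)=\pm ie^{\pm it\Delta}$ in case (S).
\end{proof}

\section{The linearized equation}

Let
\begin{equation}\label{defn}
n:=\lfloor 6C_0B^p/\eta\rfloor+1 .
\end{equation}
The following proposition takes the place of volume contraction. It says that localized approximate solutions on a long interval lie, in the middle of the interval, exponentially close to a space of fixed dimension.

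\begin{Prop}\label{linear}
There is $L_0\ge3$, depending only on $B,d,N,m,\kappa,\theta$, with the following property. Let $L\ge L_0$, and let $V$ be a measurable matrix function on $\Sigma_L$ with $|V|\le B\rho^2$. Let $\mathcal W$ be a set of functions $w$, each of which solves an equation $Pw=Vw+h$ on $[-L,L]$ with
\begin{equation}\label{norm}
\|\rho^{-1}W\|_{L^2(\Sigma_L)}\le1,\qquad\|\rho^{-1}h\|_{L^2(\Sigma_L)}\le e^{-10\eta L}.
\end{equation}
Then there is a complex subspace $X\subset Y$, with $\dim X<n$, such that
\[
\mathrm{dist}_Y(\rho W,X)\le e^{-\eta L/8}\qquad\text{for all $w\in\mathcal W$}.
\]
\end{Prop}

\begin{proof}
We suppose that there is no such subspace, and show that $L$ is bounded. The constants $C_B$ below may depend on $B$, but not on $L$, $V$ or $\mathcal W$.

\emph{Step 1: choice of $n$ solutions.} The vectors $\rho W$ lie in the unit ball of $Y$, and they span a space of dimension at least $n$. Choose $w_1,\dots,w_n\in\mathcal W$ such that the volume $\|\rho W_1\wedge\dots\wedge\rho W_n\|$ is at least half of its supremum. For each $j$, some vector $\rho W$ has distance greater than $e^{-\eta L/8}$ from the span of $\{\rho W_l\mid l\ne j\}$. Comparing volumes, we see that $\rho W_j$ has distance at least $e^{-\eta L/8}/2$ from that span. So there are $\phi_1,\dots,\phi_n\in Y$ with
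\begin{equation}\label{dual}
\langle\rho W_j,\phi_l\rangle_Y=\delta_{jl},\qquad\|\phi_l\|_Y\le2e^{\eta L/8}.
\end{equation}

\emph{Step 2: the determinant.} Extend $V$ by zero. Let $\chi\in C_0^\infty(]-L,L[)$ satisfy $0\le\chi\le1$, $\chi=1$ on $[-L+1,L-1]$ and $|\chi'|+|\chi''|\le C$. Write $[P,\chi]w_j=b_j^-+b_j^+$, where $b_j^\pm$ is supported in $\{|t\mp L|\le1\}$. Then $|b_j^\pm|\le C|W_j|$. Define the following elements of $L^2(\R^{1+d})$:
\begin{align*}
g_j(z)&:=\rho^{-1}e^{izt}P(\chi w_j),\\
\beta_j^-(z)&:=\rho^{-1}e^{iz(t+L)}(b_j^-+\chi h_j),\qquad
\beta_j^+(z):=\rho^{-1}e^{iz(t-L)}b_j^+ .
\end{align*}
For a function $y$, let $[y]$ be the restriction to $\Sigma_1$ of $(y,\partial_ty)$ in case (W), and of $y$ in case (S). For $g\in L^2(\R^{1+d})$ put
\begin{gather*}
M(z)g:=\rho^{-2}VK(z)g,\qquad\ell_l(z)g:=\langle[e^{-izt}K(z)g],\phi_l\rangle_Y,\\
R(z)g:=\sum_{j=1}^n(\ell_j(z)g)\,(\beta_j^-(z)+\beta_j^+(z)).
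\end{gather*}
All these objects are holomorphic in $|z|<6\eta$. For $|z|\le5\eta$, Proposition \ref{green}, (\ref{norm}) and (\ref{dual}) give
\begin{equation}\label{sizes}
\begin{gathered}
\|M(z)\|\le CB,\qquad\|M(z)\|_p^p\le C_0B^pL,\\
\|\beta_j^\pm(z)\|_{L^2}\le C,\qquad\|\ell_l(z)\|\le Ce^{\eta L/8}.
\end{gathered}
\end{equation}
For the term containing $h_j$ we used that $|e^{iz(t+L)}|\le e^{10\eta L}$ on $\Sigma_L$.

By Proposition \ref{green}(3), $K(z)g_j(z)=\rho e^{izt}\chi w_j$. Consequently
\begin{gather}
\ell_l(z)g_j(z)=\delta_{jl},\label{id1}\\
(1-M(z))g_j(z)=e^{-izL}\beta_j^-(z)+e^{izL}\beta_j^+(z).\label{id2}
\end{gather}
Let $S:=1+M+\dots+M^{p-1}$ and $T:=M^p+SR$, so that
\[
1-T=S(1-M-R).
\]
The family $T(z)$ is holomorphic and locally bounded in trace norm. Hence
\[
F(z):=\det(1-T(z))
\]
is holomorphic. Since $SR$ has rank at most $n$, the singular values satisfy $s_{j+n}(T)\le s_j(M^p)$. Therefore
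\[
|F|\le\prod_j(1+s_j(T))\le(1+\|T\|)^n\exp\|M^p\|_1 .
\]
By (\ref{sizes}),
\begin{equation}\label{upper}
\log|F(z)|\le C_0B^pL+n\eta L/8+C_B,\qquad|z|\le5\eta .
\end{equation}

\emph{Step 3: zeros of $F$.} Let $z_*\in[-\eta,\eta]$ be an integer multiple of $2\pi/L$. There are at least $\eta L/\pi-1$ such points. By (\ref{id1}) and (\ref{id2}), the vectors $g_1(z_*),\dots,g_n(z_*)$ are linearly independent, and they are annihilated by $1-M(z_*)-R(z_*)$, hence by $1-T(z_*)$. Let $\Pi$ be the orthogonal projection onto their span. Then
\[
1-T(z)=\Big((1-T(z))(1-\Pi)+\frac{(1-T(z))\Pi}{z-z_*}\Big)\big(1-\Pi+(z-z_*)\Pi\big).
\]
The first factor differs from the identity by a trace class family which is holomorphic at $z_*$. The second has determinant $(z-z_*)^n$. So $F$ has a zero of order at least $n$ at $z_*$.

\emph{Step 4: the value of $F$ at $i\eta$.} In this step $z=i\eta$. By Proposition \ref{green}(4), $M$ maps $L^2(\R^{1+d})$ into $L^2(\Sigma_L)$, and it acts on the latter space as a Volterra operator with bounded kernel. So its spectral radius is zero, and $\det(1-M^p)=1$. Since $S=(1-M^p)(1-M)^{-1}$, we get
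\[
F(i\eta)=\det\big(1-(1-M)^{-1}R\big)
=\det\big(\delta_{jl}-\ell_l(1-M)^{-1}(\beta_j^-+\beta_j^+)\big)_{j,l=1}^n .
\]
The function $\beta_j^+$ vanishes for $t<L-1$. This property is preserved by $K(i\eta)$ and by $(1-M)^{-1}=\sum_{k\ge0} M^k$. Thus $\ell_l(1-M)^{-1}\beta_j^+=0$. Applying $\ell_l(1-M)^{-1}$ to (\ref{id2}) and using (\ref{id1}), we then find $\ell_l(1-M)^{-1}\beta_j^-=e^{-\eta L}\delta_{jl}$. Hence
\begin{equation}\label{value}
F(i\eta)=(1-e^{-\eta L})^n .
\end{equation}

\emph{Step 5: Jensen's formula.} We apply it in the disc $|z-i\eta|\le4\eta$. Each zero found in Step 3 contributes at least $\log(4/\sqrt2)>1$, times its order. By (\ref{upper}) and (\ref{value}),
\[
n(\eta L/\pi-1)\le C_0B^pL+n\eta L/8+C_B .
\]
By (\ref{defn}), $C_0B^p<n\eta/6$. Since $1/\pi>1/6+1/8$, this bounds $L$.
\end{proof}

\section{Dimension of invariant sets}

Let $H(\eps)$ be the logarithm of the least number of sets of diameter at most $\eps$ in $Z$ which cover $\mathcal I$. The Hausdorff and the fractal dimension satisfy (see \cite[Ch. V]{Tem})
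\[
\dim_H(\mathcal I)\le\dim_F(\mathcal I):=\limsup_{\eps\to0}\frac{H(\eps)}{\log(1/\eps)}.
\]
We first check that $H(\eps)$ is finite.

\begin{Lemma}\label{compact}
The set $\mathcal I$ is compact in $Z$.
\end{Lemma}

\begin{proof}
By (\ref{gron}), convergence of the initial data of elements of $\mathcal S$ implies locally uniform convergence of the solutions. The limit belongs to $\mathcal S$, so $\mathcal I$ is closed. By (\ref{obs}) and invariance, $\|W(t)\|_Z\le C_*$ for all $t$ and all differences $w$ of elements of $\mathcal S$.

Fix $L\ge L_0$. Lemma \ref{entropy}, applied on finitely many time intervals, shows that $\{\rho u\mid u\in\mathcal S\}$ is totally bounded in $L^2(\Sigma_L)$. By (\ref{lip}), we can split $\mathcal S$ into finitely many classes in which the differences satisfy $\|\rho^{-1}Pw\|_{L^2(\Sigma_L)}\le e^{-10\eta L}$. They also satisfy $\|\rho^{-1}W\|_{L^2(\Sigma_L)}\le C_*L^{1/2}$. We apply Proposition \ref{linear}, with $V=0$, to the functions $w/(C_*L^{1/2})$. It follows that, in each class, the vectors $\rho U$ lie within $C_*L^{1/2}e^{-\eta L/8}$ of a bounded subset of a finite dimensional subspace of $Y$. As $L$ is arbitrary, $\{\rho U\mid u\in\mathcal S\}$ is totally bounded in $Y$. By (\ref{obs}), $\mathcal I$ is totally bounded in $Z$.
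\end{proof}

To apply Proposition \ref{linear} at small scales, we need solutions which stay close for a much longer time than (\ref{gron}) guarantees. The next lemma provides them. For $\mathcal T\subset\mathcal S$, let $\mathrm{diam}_t\mathcal T$ be the diameter of $\{U(t)\mid u\in\mathcal T\}$ in $Z$. Set
\[
q:=18d+19 .
\]

\begin{Lemma}\label{bowen}
Let $\mathcal T\subset\mathcal S$, $\mathrm{diam}_0\mathcal T\le\eps$ and $L\ge1$. Then $\mathcal T$ is the union of at most $\exp(CB_1^qL)$ sets $\mathcal T'$ such that
\[
\mathrm{diam}_t\mathcal T'\le2e^{\eta L/40}\eps\qquad\text{for $|t|\le L$}.
\]
\end{Lemma}

\begin{proof}
Consider a subset of $\mathcal S$ with diameter at most $r$ at time $t_0$, and let $I:=[t_0-1/B_1,t_0+1/B_1]$. Fix an element $\tilde u$ of the subset. For any other element $u$, the difference $w=u-\tilde u$ satisfies $\|Pw\|_{L^2(I\times\R^d)}\le4B_1r$, by (\ref{gron}). Replacing the source $Pw$ by zero outside $I$, we see that $w/(4B_1r)$ agrees on $I$ with a time translate of an element of $\mathcal B$.

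We use Lemma \ref{entropy} with $\zeta=\eta/(160B_1^3)$. It splits the subset into at most $\exp(CB_1^{q-1})$ classes, and the difference $w$ of two elements of the same class satisfies
\[
\|\rho w\|_{L^2(I\times\R^d)}\le\eta r/(40B_1^2).
\]
By (\ref{duh}) and (\ref{lip}), each class has diameter at most $(1+\eta/(40B_1))r$ at every $t\in I$.

Starting from $t_0=0$, repeat this $\lceil B_1L\rceil$ times forward in time. Then, starting again from $t_0=0$, do the same backward. The diameters are multiplied by at most $e^{\eta(L+1)/40}\le2e^{\eta L/40}$.
\end{proof}

We can now pass from the scale $\eps$ to the scale $\eps^{1+\sigma}$.

\begin{Lemma}\label{step}
There are $\eps_0\in\,]0,1[$ and $\Lambda\le C(1+B)^q$ such that
\[
H(\eps^{1+\sigma})\le H(\eps)+\Lambda\log(1/\eps),\qquad0<\eps\le\eps_0 .
\]
\end{Lemma}

\begin{proof}
Throughout the proof $\eps$ is small, depending on $f$ and $A$. Put $L:=\frac{\theta}{20\eta}\log(1/\eps)$. Then $L\ge L_0$ and, since $\sigma=\theta/800$,
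\[
e^{\eta L/40}=\eps^{-\sigma},\qquad e^{-\eta L/8}=\eps^{5\sigma},\qquad e^{-10\eta L}=\eps^{\theta/2}.
\]
By Lemma \ref{bowen}, $\mathcal S$ is the union of at most $\exp(H(\eps)+CB_1^qL)$ sets $\mathcal T'$ with $\mathrm{diam}_t\mathcal T'\le2\eps^{1-\sigma}$ for $|t|\le L$.

Fix one of these sets and $\tilde u\in\mathcal T'$. The differences $w=u-\tilde u$, $u\in\mathcal T'$, satisfy (\ref{taylor}) with the same potential $V$. We have
\[
(1-\sigma)^2>1-2\sigma,\qquad(1-\sigma)(1+\theta/2)>1-2\sigma+\theta/2 .
\]
So (\ref{wbound}) gives
\[
\|\rho^{-1}W\|_{L^2(\Sigma_L)}\le\eps^{1-2\sigma},\qquad
\|\rho^{-1}h\|_{L^2(\Sigma_L)}\le\eps^{1-2\sigma}e^{-10\eta L}.
\]
Apply Proposition \ref{linear} to the functions $\eps^{2\sigma-1}w$. We find that all the vectors $\rho W\in Y$ lie within $\eps^{1+3\sigma}$ of the ball of radius $\eps^{1-2\sigma}$ in a subspace of real dimension less than $2n$. This ball is covered by at most $(3\eps^{-5\sigma})^{2n}$ balls of radius $\eps^{1+3\sigma}$. Thus $\mathcal T'$ splits into at most that many classes, in each of which the vectors $\rho U$ form a set of diameter at most $4\eps^{1+3\sigma}$ in $Y$. By (\ref{obs}), the diameter of a class at time $0$ is at most
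\[
C_*\eps^{(1+3\sigma)/(1+\sigma)}\le\eps^{1+\sigma},
\]
because $(1+\sigma)^2<1+3\sigma$. Hence
\[
H(\eps^{1+\sigma})\le H(\eps)+CB_1^qL+2n\log(3\eps^{-5\sigma}).
\]
Since $n\le C(1+B)^p$ and $p\le q$, the lemma follows.
\end{proof}

Iterating this estimate, we obtain our main result.

\begin{Theorem}\label{main}
Consider equation {\rm(W)} or {\rm(S)} in any dimension $d\ge1$, and assume Hypothesis \ref{hyp}. Let $A>0$, and let $\mathcal I$ and $B$ be as in Definition \ref{defI}. Then $\mathcal I$ is compact in $Z$, and
\begin{equation}\label{result}
\dim_H(\mathcal I)\le\dim_F(\mathcal I)\le C(1+B)^{18d+19},
\end{equation}
where $C$ depends only on $d,N,m,\kappa,\theta$. In particular, every invariant set whose elements are uniformly exponentially localized has finite Hausdorff and fractal dimension.
\end{Theorem}

\begin{proof}
Compactness is Lemma \ref{compact}; in particular $H(\eps_0)<\infty$. Put $\eps_j:=\eps_0^{(1+\sigma)^j}$. By Lemma \ref{step},
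\[
H(\eps_j)\le H(\eps_0)+\Lambda\sum_{l<j}\log(1/\eps_l)\le H(\eps_0)+\frac\Lambda\sigma\log(1/\eps_j).
\]
If $\eps_{j+1}\le\eps\le\eps_j$, then
\[
H(\eps)\le H(\eps_{j+1})\le H(\eps_0)+\frac{(1+\sigma)\Lambda}\sigma\log(1/\eps).
\]
Therefore $\dim_F(\mathcal I)\le(1+\sigma)\Lambda/\sigma$.
\end{proof}

\begin{Rem}
The amplitude $A$ and the H\"older constant of $\partial_uf$ enter (\ref{result}) only through $B$. We have not tried to optimize the exponent.
\end{Rem}

\section{Localized solutions: consequences and examples}\label{last}

Theorem \ref{main} applies to all power nonlinearities and to the sine--Gordon equation. It also applies to perturbations of any size of the $\phi^4$ kink $\Psi=\tanh(x/\sqrt2)$, for which $m=2$ and $f=3(1-\Psi^2)u-3\Psi u^2-u^3$. Letting $A\to\infty$ and $\kappa\to0$ along sequences, we see that the initial data of all the exponentially localized solutions form a countable union of compact sets of finite dimension.

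\begin{Cor}
Under the assumptions of Theorem \ref{main}, let $D$ be the right side of (\ref{result}).
\begin{enumerate}
\item For every integer $k>2D$ there is a bounded real linear map $Z\to\R^k$ which is injective on $\mathcal I$, with H\"older continuous inverse.
\item If $u\in\mathcal S$ and $U\colon\R\to Z$ is almost periodic in the sense of Bohr, then at most $D$ of its frequencies are linearly independent over $\mathbb Q$.
\end{enumerate}
\end{Cor}

\begin{proof}
Statement (1) holds for every compact subset of a Hilbert space with fractal dimension at most $D$ \cite{HK}. For (2) we argue as Cartwright \cite{Ca} and Mallet-Paret \cite{MP} did. The uniform closure of the time translates of $U$ is a compact abelian group. Its dual is the additive group generated by the frequencies, so its topological dimension is the rank of that group. The closure consists of elements of $\mathcal S$. By (\ref{gron}), evaluation at $t=0$ embeds it into $\mathcal I$. The claim follows, because the topological dimension does not exceed the Hausdorff dimension.
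\end{proof}

Thus there are no uniformly exponentially localized invariant tori of infinite dimension in $\R^d$. In a bounded domain, even the free equation has invariant tori of infinite dimension.

We finally show that, in contrast with the damped case \cite{P}, compactness cannot replace (\ref{loc}). Take $d=1$, $u=(\varphi,\psi)\in\C\times\R=\R^3$, and
\begin{equation}\label{example}
\begin{aligned}
\varphi_{tt}+\varphi-\varphi_{xx}&=(3|\varphi|^4-2|\varphi|^2)\varphi,\\
\psi_{tt}+\psi-\psi_{xx}&=|\varphi|^2\psi .
\end{aligned}
\end{equation}
This system satisfies Hypothesis \ref{hyp}.

\begin{Prop}
System (\ref{example}) has a compact invariant set of infinite Hausdorff dimension on which $|U(x)|\le A(1+|x|)^{-1}$ for some $A$.
\end{Prop}

\begin{proof}
The function $\Phi=(1+x^2)^{-1/2}$ belongs to $H^1(\R)$ and solves $\Phi''=2\Phi^3-3\Phi^5$. So $\varphi=e^{i(t+t_0)}\Phi$ solves the first equation. Since $x^2\Phi^2\to1>1/4$, Kneser's criterion shows that $-\partial_x^2+1-\Phi^2$ has infinitely many eigenvalues $\omega_j^2$ below $1$. They are positive, because $\Phi\le1$. The corresponding real eigenfunctions $\psi_j$ decay exponentially. Choose $a_j>0$ with
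\[
\sum_ja_j\big(\|\psi_j\|_{H^1}+\|(1+|x|)\psi_j\|_{L^\infty}\big)<\infty .
\]
The functions $\psi=\sum_j\mathrm{Re}(c_je^{i\omega_jt})\psi_j$, with $c_j\in\C$ and $|c_j|\le a_j$, solve the second equation. As $t_0$ and the $c_j$ vary, the initial data form a compact invariant set with the stated decay. It contains Euclidean balls of every dimension.
\end{proof}

\begin{Rem}
We do not know whether Theorem \ref{main} remains true when (\ref{loc}) is replaced by sufficiently fast polynomial decay. The example does not exclude this. Our proof uses exponential decay to continue $J(k)$ to complex $k$.
\end{Rem}

\end{document}
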